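# A short proof of the nil-plus-null decomposition for commuting transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leng proved that every $k$-fold multicorrelation sequence of commuting transformations is the sum of a uniform limit of $k$-step nilsequences and a null sequence. We give a short proof by an induction in Hilbert space. Its only deep input is the Host–Kra structure theorem for a single ergodic transformation. It uses no finitary inverse theorem, no convergence theorem for multiple ergodic averages, and no earlier decomposition theorem for correlation sequences.

## 1. Introduction

We write $[N]=\{0,\dots,N-1\}$, $\mathbb E_{n\in I}=|I|^{-1}\sum_{n\in I}$ and $Tf=f\circ T$. Sequences are indexed by $\mathbb Z$. Inner products are linear in the first variable.

A *$k$-step nilsystem* $(Z,a)$ consists of a space $Z=G/\Gamma$ and an element $a\in G$ acting by translation. Here $G$ is a nilpotent Lie group of step at most $k$, and $\Gamma$ is a discrete cocompact subgroup. Let $\mathrm{Nil}_k$ be the closure in $\ell^\infty(\mathbb Z)$ of the set of all sequences $F(a^nz)$, where $(Z,a)$ is a $k$-step nilsystem, $F\in C(Z)$ and $z\in Z$. Products of $k$-step nilsystems are $k$-step nilsystems, so $\mathrm{Nil}_k$ is an algebra. It contains $\mathrm{Nil}_{k-1}$, and $\mathrm{Nil}_0$ consists of the constants.

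A bounded sequence $\eta$ is *null* if $\mathbb E_{n\in I}|\eta(n)|^2\to0$ as the length of the interval $I$ tends to infinity. The null sequences form a closed ideal $\mathrm{Null}$ of $\ell^\infty(\mathbb Z)$.

**Theorem 1 (Leng).** *Let $T_1,\dots,T_k$ be commuting invertible measure-preserving transformations of a probability space $(X,\mu)$, and let $f_0,\dots,f_k\in L^\infty(\mu)$. Then the sequence*
$$c(n)=\int f_0\cdot T_1^nf_1\cdots T_k^nf_k\,d\mu$$
*belongs to $\mathrm{Nil}_k+\mathrm{Null}$.*

This is [Len, Theorem 1.6] at full strength: the degree is $k$ and no ergodicity is assumed. Our notion of a null sequence is stronger than Leng's, which uses only intervals centred at $0$. Leng takes $F$ smooth and $z=\Gamma$. This gives the same space $\mathrm{Nil}_k$, because smooth functions are dense in $C(Z)$ and $F(a^ng\Gamma)=F(g(g^{-1}ag)^n\Gamma)$. For non-invertible transformations and $n\ge0$, one passes to the natural extension.

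### Earlier results

The case $k=1$ follows from the theorems of Herglotz and Wiener. Bergelson, Host and Kra [BHK] treated $T_i=T^i$ with $T$ ergodic, and Leibman [Lei] removed the ergodicity assumption. For commuting transformations, Frantzikinakis [F1] proved an approximate decomposition, with an error that is small in mean square. He asked whether the error can be made null [F2, Problem 20].

Leng [Len] answered this question. His proof develops a new finitary inverse theorem for directional Gowers norms and a structure theorem for multidimensional Host–Kra factors.

The simplest earlier proof we know is due to Andreevski and Hernández [AH]. It also covers polynomial iterates and nilpotent groups. Their statement does not record the degree, but in the linear case it can be read off from the argument. Their deduction is short, and it rests on two substantial theorems:

* norm convergence of multiple ergodic averages, uniformly over intervals, in the form due to Walsh [W] (the commuting linear case goes back to Tao [T2] and Austin [Au]);
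* the approximate decomposition [F1]. Its proof uses norm convergence again, together with the inverse theorem for uniformity seminorms on $\ell^\infty$ [HK2], which is derived from the Host–Kra structure theorem [HK1].

### What is new

We dispense with both of these theorems, and with [HK2], and argue directly from [HK1]. The induction is carried out in a larger class of sequences, defined without reference to dynamics.

**Definition.** Let $V_0$ be the set of constant sequences of modulus at most $1$. For $k\geq1$, call a sequence $(v_n)$ in the unit ball of a Hilbert space *$k$-admissible* if
$$\big(n\mapsto\langle v_n,v_{n+h}\rangle\big)\in V_{k-1}\qquad\text{for every }h\in\mathbb Z .$$
Let $V_k$ be the set of sequences $n\mapsto\langle v_n,w\rangle$, where $(v_n)$ is $k$-admissible and $\|w\|\le1$.

**Theorem 2.** *For every $k\ge0$ we have $V_k\subset \mathrm{Nil}_k+\mathrm{Null}$.*

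Theorem 1 is a special case, by Lemma 3 below. So is the theorem of [AH] (see Section 6).

Here is the idea. If $\psi$ is a nilsequence and $u$ is a weak limit of long averages $\mathbb E_{h\in I}\overline{\psi(h)}v_h$, then
$$\langle v_n,u\rangle=\lim\ \mathbb E_{h\in I}\,\psi(n+h)\langle v_n,v_{n+h}\rangle .$$
This way of lowering complexity comes from Walsh [W]. It was applied to the present problem in [AH], together with an orthogonal splitting like the one in Section 5. By induction, each finite average on the right is nil plus null. The difficulty is that the limit is only pointwise in $n$. In [AH], norm convergence is used to make the limit uniform.

We show that pointwise convergence is enough. The top-degree part of $\psi(n+h)$ does not depend on $h$, as in
$$e^{i\alpha(n+h)^2}=e^{i\alpha n^2}\cdot e^{i\alpha(2nh+h^2)},$$
so it can be taken outside the average. What remains lies in $V_{k-1}$, which is closed under pointwise limits. We can therefore pass to the limit first and apply the induction hypothesis afterwards.

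## 2. Quoted results

Beyond textbook analysis and ergodic theory, we use three results. Each concerns a single transformation.

For an ergodic invertible system $(Y,\nu,S)$ and $g\in L^\infty(\nu)$, the Host–Kra seminorms are given by
$$\|g\|_{U^1}=\Big|\int g\,d\nu\Big|,\qquad \|g\|_{U^{s+1}}^{2^{s+1}}=\lim_{H\to\infty}\mathbb E_{h\in[H]}\|g\cdot S^h\bar g\|_{U^s}^{2^s}.$$

**(A) Structure theorem** ([HK1, Lemma 4.3 and Theorem 10.1]; see also [HK3, Chapter 16]). *If $k\geq 1$ and $\|g\|_{U^{k+1}}>0$, then there are a minimal $k$-step nilsystem $(Z,a)$, a measurable map $\pi:Y\to Z$ with $\pi(Sy)=a\pi(y)$ almost everywhere, and $F\in C(Z)$ such that $\int g\cdot F\circ\pi\,d\nu\ne0$.*

The usual formulation says that $g$ has nonzero conditional expectation on a factor that is an inverse limit of ergodic $k$-step nilsystems. This gives (A), since ergodic nilsystems are minimal and continuous functions are dense in $L^2$.

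The other two results are elementary properties of nilsystems.

**(B) Recurrence** ([HK3, Chapter 11]). *Nilsystems are distal. Hence, for every point $z$ and every neighbourhood $U$ of $z$, the set $\{n:a^nz\in U\}$ has bounded gaps.*

**(C) Parallelepipeds** (the easy implication in [HKM, Theorem 1.2]; see also [GT, Proposition 11.5]). *Let $(Z,a)$ be a minimal $k$-step nilsystem, $k\ge1$. Let $Q$ be the closure of the set of points*
$$(a^{\omega\cdot x}z)_{\omega\in\{0,1\}^{k+1}},\qquad z\in Z,\ x\in\mathbb Z^{k+1}.$$
*If two points of $Q$ agree in all coordinates except possibly one, then they are equal.*

## 3. The classes $V_k$

**Lemma 3.** *Let $T_0,\dots,T_k$ be commuting invertible transformations preserving a probability measure $\mu$, which need only be finitely additive. If $f_0,\dots,f_k$ are measurable and bounded by $1$, then $c(n)=\int\prod_{i=0}^kT_i^nf_i\,d\mu$ belongs to $V_k$.*

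*Proof.* For $k=0$ the sequence is constant. For $k\ge1$, work in the Hilbert space obtained from the bounded measurable functions and the positive semidefinite form $\int f\bar g\,d\mu$. Put $R_i=T_iT_0^{-1}$ and $v_n=\prod_{i=1}^kR_i^nf_i$. Then $c(n)=\langle v_n,\bar f_0\rangle$ and
$$\langle v_n,v_{n+h}\rangle=\int\prod_{i=1}^kR_i^n\big(f_i\cdot R_i^h\bar f_i\big)\,d\mu .$$
For each $h$, the right side belongs to $V_{k-1}$ by induction. ∎

**Lemma 4.** *The set $V_k$ is convex, and compact in the topology of pointwise convergence. It is closed under shifts, complex conjugation and pointwise products.*

*Proof.* This is clear for $k=0$. Let $k\ge1$. Gram matrices are the same as positive semidefinite matrices. So $V_k$ consists of the sequences $n\mapsto K(n,*)$, where $K$ is a matrix indexed by $\mathbb Z\cup\{*\}$ such that

1. $K$ is positive semidefinite, with all entries bounded by $1$;
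2. $n\mapsto K(n,n+h)$ belongs to $V_{k-1}$ for every $h$.

Condition 1 is preserved by convex combinations, entrywise limits, shifts of the integer indices, conjugation, and entrywise products (Schur's product theorem). By induction, so is condition 2. These matrices therefore form a compact set closed under all the listed operations, and the same holds for its image $V_k$. ∎

## 4. Three lemmas on nilsequences

The first lemma is standard (compare [BHK, Lei]).

**Lemma 5.** *The space $\mathrm{Nil}_k+\mathrm{Null}$ is closed in $\ell^\infty(\mathbb Z)$.*

*Proof.* We claim that $\|\psi\|_\infty\le\|\psi+\eta\|_\infty$ for $\psi\in\mathrm{Nil}_k$ and $\eta\in\mathrm{Null}$. By approximation we may take $\psi(n)=F(a^nz)$. Fix $m\in\mathbb Z$ and $\varepsilon>0$. By (B), the set of $n$ with $|\psi(n)-\psi(m)|<\varepsilon$ has bounded gaps, so it contains some $n$ with $|\eta(n)|<\varepsilon$. Thus $|\psi(m)|\le\|\psi+\eta\|_\infty+2\varepsilon$, which proves the claim.

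Consequently, if $(\psi_j+\eta_j)$ is a Cauchy sequence, then so are $(\psi_j)$ and $(\eta_j)$. They converge in the closed spaces $\mathrm{Nil}_k$ and $\mathrm{Null}$. ∎

The second lemma is the only place where (A) is used. It is a weak form of the inverse statements in [HK2, F1]: the base point may depend on the interval, which makes it easy to prove. The estimate in its proof follows the pattern of the uniform Wiener–Wintner theorem [EZ].

**Lemma 6.** *Let $k\ge1$ and suppose that $c\in V_k$ is not null. Then there are a minimal $k$-step nilsystem $(Z,a)$, a function $F\in C(Z)$ and $\delta>0$ with the following property. For every $N\geq1$ there are an interval $I_N$ of length $N$ and a point $z_N\in Z$ such that*
$$\big|\mathbb E_{n\in I_N}\,c(n)\overline{F(a^nz_N)}\big|>\delta .$$

*Proof.* Let $S$ be the shift, $(Sy)(n)=y(n+1)$, and let $Y$ be the pointwise closure of $\{S^mc:m\in\mathbb Z\}$. By Lemma 4, $Y$ is a compact subset of $V_k$. Since $c$ is not null, some weak-$*$ limit of the empirical measures of the orbit of $c$, along intervals whose lengths tend to infinity, gives $|y(0)|^2$ a positive integral. Passing to an ergodic component, we obtain an ergodic measure $\nu$ on $Y$ with $\int|y(0)|^2\,d\nu(y)>0$.

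For $g\in C(Y)$ with $|g|\le1$, put
$$A_s(g)=\limsup_{N\to\infty}\int\sup_{b\in V_s}\big|\mathbb E_{n\in[N]}\,b(n)g(S^ny)\big|\,d\nu(y).$$
The integrand is continuous in $y$. We claim that
$$A_s(g)\le2\|g\|_{U^{s+1}}\qquad(s\ge0).\tag{1}$$

For $s=0$ this follows from the mean ergodic theorem. Let $s\ge1$, and write $b\in V_s$ as $b(n)=\langle v_n,w\rangle$, as in the definition. The Cauchy–Schwarz and van der Corput inequalities give
$$\begin{aligned}\big|\mathbb E_{n\in[N]}b(n)g(S^ny)\big|^2&\le\big\|\mathbb E_{n\in[N]}g(S^ny)v_n\big\|^2\\&\le2\,\mathbb E_{h\in[H]}\big|\mathbb E_{n\in[N]}\langle v_n,v_{n+h}\rangle\,(g\cdot S^h\bar g)(S^ny)\big|+O(H/N),\end{aligned}$$
with an absolute implied constant. Each sequence $n\mapsto\langle v_n,v_{n+h}\rangle$ lies in $V_{s-1}$. Take the supremum over $b$, integrate in $y$, and let $N\to\infty$. By Jensen's inequality and induction,
$$A_s(g)^2\le2\,\mathbb E_{h\in[H]}A_{s-1}(g\cdot S^h\bar g)\le4\Big(\mathbb E_{h\in[H]}\|g\cdot S^h\bar g\|_{U^s}^{2^s}\Big)^{1/2^s}.$$
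Letting $H\to\infty$ proves (1).

Now take $g(y)=\overline{y(0)}$. Since $Y\subset V_k$, we may choose $b=y$ in the supremum, so $A_k(g)\ge\int|y(0)|^2d\nu>0$. Hence $\|g\|_{U^{k+1}}>0$. Let $Z,a,\pi,F$ be given by (A), and put $2\delta=|\int g\cdot F\circ\pi\,d\nu|$. By invariance of $\nu$,
$$\Big|\int\mathbb E_{n\in[N]}\,y(n)\overline{F(a^n\pi(y))}\,d\nu(y)\Big|=2\delta\qquad\text{for every }N.$$
So for each $N$ there are $y\in Y$ and $z\in Z$ with $|\mathbb E_{n\in[N]}y(n)\overline{F(a^nz)}|>\delta$. This is an open condition on $y$, so we may take $y=S^mc$ for some $m$. Put $I_N=m+[N]$ and $z_N=a^{-m}z$. ∎

The third lemma replaces norm convergence. It says that, up to a small uniform error, all translates of a $k$-step nilsequence are combinations of finitely many fixed nilsequences, with coefficients in $V_{k-1}$. This is akin to Tao's uniform almost periodicity [T1], and to the approximation of nilsequences by correlation sequences in [F1]. The use of (C) with the Stone–Weierstrass theorem follows [GT, §11].

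**Lemma 7.** *Let $(Z,a)$ be a minimal $k$-step nilsystem with $k\geq1$, let $F\in C(Z)$, and let $\varepsilon>0$. There are $F_1,\dots,F_r\in C(Z)$ with the following property. For all $z\in Z$ and $h\in\mathbb Z$ there are $b_1^{z,h},\dots,b_r^{z,h}\in V_{k-1}$ such that*
$$\Big|F(a^{n+h}z)-\sum_{l=1}^rF_l(a^nz)\,b_l^{z,h}(n)\Big|\le\varepsilon\qquad\text{for all }n\in\mathbb Z .$$

*Proof.* Write $\mathbf 1=(1,\dots,1)\in\{0,1\}^{k+1}$. By (C), the coordinates $q_\omega$ with $\omega\ne\mathbf 1$ separate the points $q$ of the compact space $Q$. By the Stone–Weierstrass theorem there are $F_{l,\omega}\in C(Z)$ such that
$$\Big|F(q_{\mathbf 1})-\sum_{l=1}^r\prod_{\omega\ne\mathbf 1}F_{l,\omega}(q_\omega)\Big|\le\varepsilon\qquad(q\in Q).$$
Put $F_l=F_{l,(1,\dots,1,0)}$. After moving constants into $F_l$, we may assume that all the other factors are bounded by $1$.

Fix $z$ and $h$. For $x\in\mathbb Z^k$, take $q_\omega=a^{\omega\cdot(x,h)}z$. For $1\le i\le k$, let $g_{l,i}(x)$ be the product of the factors $F_{l,\omega}(q_\omega)$ over those $\omega$ whose first zero is in position $i$. Then $|g_{l,i}|\le1$, the function $g_{l,i}$ does not depend on $x_i$, and
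$$\Big|F(a^{x_1+\dots+x_k+h}z)-\sum_{l=1}^rF_l(a^{x_1+\dots+x_k}z)\prod_{i=1}^kg_{l,i}(x)\Big|\le\varepsilon .\tag{2}$$

We average (2) over the hyperplane $x_1+\dots+x_k=n$. The abelian group $\Lambda=\{t\in\mathbb Z^k:t_1+\dots+t_k=0\}$ carries a translation-invariant, finitely additive probability measure $\lambda$ defined on all its subsets. Let $e_1,\dots,e_k$ be the standard basis of $\mathbb Z^k$. Put $x=t+ne_1$ in (2) and integrate over $t\in\Lambda$. This gives the required inequality, with
$$b_l^{z,h}(n)=\int_\Lambda\prod_{i=1}^kg_{l,i}(t+ne_1)\,d\lambda(t)=\int_\Lambda\prod_{i=1}^kg_{l,i}\big(t+n(e_1-e_i)\big)\,d\lambda(t).$$
The second equality holds because $g_{l,i}$ does not depend on the $i$th coordinate. The $k$ translations of $\Lambda$ by $e_1-e_i$ commute and preserve $\lambda$. So $b_l^{z,h}\in V_{k-1}$ by Lemma 3. ∎

## 5. Proof of the theorems

*Proof of Theorem 2.* We use induction on $k$. The case $k=0$ is trivial. Let $k\ge1$, and let $(v_n)$ be a $k$-admissible sequence in a Hilbert space $\mathcal H$. Write $c_w(n)=\langle v_n,w\rangle$ and
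$$W=\{w\in\mathcal H:\ c_w\in\mathrm{Nil}_k+\mathrm{Null}\}.$$
Since $\|c_w\|_\infty\le\|w\|$, Lemma 5 shows that $W$ is a closed subspace. We must show that $W=\mathcal H$.

Suppose instead that some unit vector $w$ is orthogonal to $W$. Then $c_w\in V_k$, and $c_w$ is not null because $w\notin W$. Apply Lemma 6 to $c_w$, and put
$$u_N=\mathbb E_{h\in I_N}\overline{F(a^hz_N)}\,v_h .$$
These vectors are bounded, and $|\langle u_N,w\rangle|>\delta$. Pass to a subsequence along which $u_N$ converges weakly to some $u\in\mathcal H$ and $z_N$ converges to some $z\in Z$. Then $\langle u,w\rangle\ne0$. We obtain a contradiction by showing that $u\in W$.

Shifting $I_N$ by $n$ changes $u_N$ by at most $2|n|\,\|F\|_\infty/N$ in norm. Hence, for each fixed $n$, along our subsequence,
$$c_u(n)=\lim_N\ \mathbb E_{h\in I_N}F(a^{n+h}z_N)\,\langle v_n,v_{n+h}\rangle .\tag{3}$$

Given $\varepsilon>0$, apply Lemma 7 to $F$, and put
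$$\beta_{l,N}(n)=\mathbb E_{h\in I_N}\,b_l^{z_N,h}(n)\,\langle v_n,v_{n+h}\rangle\qquad(1\le l\le r).$$
The average in (3) differs from $\sum_lF_l(a^nz_N)\beta_{l,N}(n)$ by at most $\varepsilon$. Each $\beta_{l,N}$ is a convex combination of products of elements of $V_{k-1}$. By Lemma 4 it lies in $V_{k-1}$, and along a further subsequence it converges pointwise to some $\beta_l\in V_{k-1}$. Therefore
$$\Big|c_u(n)-\sum_{l=1}^rF_l(a^nz)\,\beta_l(n)\Big|\le\varepsilon\qquad\text{for every }n\in\mathbb Z .$$

By the induction hypothesis, $\beta_l\in\mathrm{Nil}_{k-1}+\mathrm{Null}$. Since $\mathrm{Nil}_k$ is an algebra and $\mathrm{Null}$ is an ideal, the sum over $l$ belongs to $\mathrm{Nil}_k+\mathrm{Null}$. As $\varepsilon$ was arbitrary, Lemma 5 gives $c_u\in\mathrm{Nil}_k+\mathrm{Null}$. Thus $u\in W$, which is the desired contradiction. ∎

*Proof of Theorem 1.* Rescale so that $|f_i|\le1$. Lemma 3, with $T_0$ the identity, gives $c\in V_k$. Now apply Theorem 2. ∎

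The inequality in the proof of Lemma 5 also shows that the decomposition $c=\psi+\eta$ is unique and that $\|\psi\|_\infty\le\|c\|_\infty$.

## 6. Two complements

Neither of these is needed for Theorem 1.

**Polynomial iterates.** Theorem 2 also gives the theorem of [AH]. Let a nilpotent group act on $(X,\mu)$ by measure-preserving transformations. Let $g_1,\dots,g_j$ be sequences in this group of the form $T_1^{p_1(n)}\cdots T_m^{p_m(n)}$, with integer polynomials $p_i$, and put $g_0=1$.

Following Walsh, the *$h$-reduction* of $(g_1,\dots,g_j)$ consists of $g_1,\dots,g_{j-1}$ and the sequences $g_j(n)g_j(n+h)^{-1}g_i(n+h)$ for $0\le i<j$. Tuples with the same set of entries are identified. The tuple $(1)$ has complexity $0$. A tuple has complexity at most $d$ if it can be listed so that all its $h$-reductions with $h\ge1$ have complexity at most $d-1$. A purely algebraic result [W, Theorem 4.2] says that every tuple as above has finite complexity.

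We claim that if the complexity is at most $d$ and $|f_i|\le1$, then
$$c(n)=\int\prod_{i=0}^jg_i(n)f_i\,d\mu$$
lies in $V_d$, and hence in $\mathrm{Nil}_d+\mathrm{Null}$. This is clear for $d=0$. For $d\geq1$, list the tuple as in the definition, merging functions or inserting the function $1$ as necessary. Put $v_n=\prod_{i<j}g_j(n)^{-1}g_i(n)f_i$. Then $c(n)=\langle v_n,\bar f_j\rangle$ and
$$\langle v_n,v_{n+h}\rangle=\int\prod_{i<j}\big(g_i(n)f_i\big)\cdot \big(g_j(n)g_j(n+h)^{-1}g_i(n+h)\bar f_i\big)\,d\mu .$$
For $h\ge1$ this is a correlation sequence for the $h$-reduction, and for $h=0$ it is one for the $1$-reduction. So it lies in $V_{d-1}$ by induction. The case $h<0$ follows by shifting and conjugating. This proves the claim.

**Norm convergence fails for admissible sequences.** Thus no norm convergence theorem is available in the generality of Theorem 2. In $L^2(\mathbb R)$, put $v_0=0$. For $n\neq0$, let $v_n(t)=\kappa\sqrt{2|t|}/|n|$ for $t$ between $0$ and $n$, and let $v_n(t)=0$ elsewhere. Then $\langle v_n,v_n\rangle=\kappa^2(1-1_{n=0})$, and for $h\ne0$,
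$$\langle v_n,v_{n+h}\rangle=\kappa^2\big(1-\phi(n/h)\big),\qquad\phi(t)=\frac1{\max(1,|t|,|t+1|)} .$$
Since $\phi,\phi'\in L^2(\mathbb R)$, we have $\hat\phi\in L^1(\mathbb R)$. So for a small constant $\kappa>0$, each of these sequences is the Fourier transform of a measure $\sigma$ on the circle of total variation at most $1$. Such a transform lies in $V_1$, as one sees by taking the characters as vectors in $L^2(|\sigma|)$. Hence $(v_n)$ is $2$-admissible. However, $v_n\to0$ weakly, while $\|\mathbb E_{n\in[N]}v_n\|^2\to\kappa^2/2$.
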